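\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\bS}{\mathbb S}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Hom}{Hom}

\title{Counterexamples to equivariant mirror symmetry\\ for GKM manifolds}
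\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Milanov conjectured that the equivariant central charges of an $n$-dimensional GKM manifold are the oscillatory integrals of a primitive form on an $n$-dimensional Landau--Ginzburg model. We disprove this conjecture. For a Fano fourfold, and for a Fano tenfold of Picard rank one, there is no such model in any dimension. We also construct Fano GKM manifolds whose small equivariant quantum cohomology is not a family of Jacobian algebras for any generic value of the equivariant parameter. Finally, a second and independent obstruction shows that the smallest equivariant mirror of a certain Fano threefold has dimension exactly four.
\end{abstract}

\tableofcontents

\section{Introduction and summary}

\subsection{Overview}

For toric manifolds \cite{Givental1998,CCIT} and flag varieties \cite{Rietsch}, equivariant quantum cohomology is described by a Landau--Ginzburg model $(Y,f)$ together with a holomorphic map $g$ from $Y$ to the dual torus. Teleman \cite[\S4]{Teleman} proposed such a map as a first approximation to the mirror of an arbitrary Hamiltonian torus action; see also \cite{LLL}. Both classes of examples consist of Goresky--Kottwitz--MacPherson (GKM) manifolds. The equivariant quantum cohomology of a GKM manifold is now known to converge, by the work of Milanov \cite{Milanov} and Iritani \cite{Iritani2026}. Milanov also showed that the equivariant central charges have the analytic properties expected of oscillatory integrals, and conjectured that every GKM manifold has a mirror $(Y,f,g)$ with a primitive form.

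We show that the conjecture is false, for two unrelated reasons. The first is that a Jacobian algebra is a local complete intersection, while the equivariant quantum cohomology of a GKM manifold need not be one. The second is that the equivariant potential depends \emph{linearly} on the equivariant parameter. This limits how degenerate the Hessian of a critical value can be, in terms of the dimension of the mirror.

The first obstruction starts from hyperplane sections of (co)adjoint varieties. Their cohomology was studied by Benedetti--Perrin \cite{BP}, and the use of monodromy to control their quantum product appears in \cite{BGLLRX,BBP}. For our tenfold, the non-equivariant statement that we need can also be read off from the presentation given by Benedetti--Billi--Perrin \cite{BBP}. The conjecture, however, concerns generic equivariant parameters. We reach these in two ways, both based on Iritani's shift operators \cite{Iritani2017}.

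\subsection{Notation and conventions}

\paragraph{GKM manifolds.}
Let $T$ be an algebraic torus of rank $\ell$, with Lie algebra $\ft$ and dual torus $T^\vee$. A smooth projective $T$-variety $X$ is a \emph{GKM manifold} if $X^T$ is finite and the weights of each $T_pX$, $p\in X^T$, are pairwise linearly independent. It contains finitely many irreducible invariant curves, the \emph{$T$-curves}, and they generate the monoid of effective classes. As in \cite{Milanov}, we call $\lambda\in\ft$ \emph{admissible} if at each fixed point the values of the weights at $\lambda$ are non-zero and no two of them have a real ratio. The admissible points form a dense open cone.

\paragraph{Quantum cohomology.}
Fix a homogeneous $\C[\ft]$-basis $\phi_1,\dots,\phi_N$ of $H_T^*(X)$, and put $\tau=\sum_at_a\phi_a$ and $\partial_a=\partial/\partial t_a$. We write $Q^\beta$ for the formal Novikov variables and $q\in\Hom(H_2(X,\Z),\C^*)$ for their values. A basis $L_i$ of the Picard group, with chosen linearizations, gives coordinates $q_i$ and classes $P_i=c_1^T(L_i)$. Degrees are complex degrees, with $\deg Q^\beta=c_1(\beta)$ and $\deg t_a=1-\deg\phi_a$. Put
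\[
\cB^0_r:=\{q:\ |q^{[C]}|<r\text{ for all $T$-curves }C\},\qquad
\cB_r:=\cB_r^0\times\{\tau:\ |t_a|<r\text{ for all }a\}.
\]
A \emph{neighborhood of the large radius limit} is an open set containing some $\cB_r$. By \cite[Theorem 1.1]{Iritani2026}, if $r$ is small, then the structure constants $A_{ab}^c$ of the quantum product $\bullet$ converge on $\{|\lambda|<r\}\times\cB_r$. We denote the resulting $N$-dimensional algebra by $QH(X)_{\lambda,q,\tau}$. If $X$ is Fano, then $QH(X)_{\lambda,q,0}$ is defined for all $\lambda$ and $q$.

\paragraph{The conjecture.}
Let $Z(E)$, $E\in K^0_T(X)$, be the equivariant central charges of \cite[\S1.5]{Milanov}. We need only the following part of \cite[Conjecture 1.5]{Milanov}.

\begin{conjecture}[Milanov]\label{conj}
Let $X$ be a GKM manifold of dimension $n$. There are a family $\pi:Y\to\cB$ of $n$-dimensional complex manifolds over a neighborhood of the large radius limit, holomorphic maps $f:Y\to\C$ and $g:Y\to T^\vee$, and a primitive form $\omega$ in the sense of K.~Saito for the family
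\[
F=f-\langle\lambda,\log g\rangle,
\]
such that for admissible $\lambda$ each $Z(E)$ is the integral of $(2\pi z)^{-n/2}e^{-F/z}\omega$ over a flat family of cycles.
\end{conjecture}

Here the base has been identified with its image under the mirror map. Passing to a connected covering of the base affects none of our arguments.

\subsection{Manifolds without a mirror}

Let $c_1,\dots,c_4$ be distinct complex numbers. Put
\[
X_4:=\Big\{(x,y)\in\PP^3\times\PP^3:\ \sum_jx_jy_j=\sum_jc_jx_jy_j=0\Big\},
\]
with the action of the diagonal torus of $\mathrm{SL}_4$, the second factor being dual to the first. Let $\C^8$ have the basis $e_{\pm1},\dots,e_{\pm4}$, and let $X_{10}\subset\mathrm{Gr}(2,8)$ be the variety of planes isotropic for both $\sum_je_j^*\wedge e_{-j}^*$ and $\sum_jc_j\,e_j^*\wedge e_{-j}^*$. The diagonal torus of $\mathrm{Sp}_8$ acts on it. These are Fano GKM manifolds of dimensions $4$ and $10$, and $X_{10}$ has Picard rank one.

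\begin{theorem}\label{thm:big}
Let $X$ be $X_4$ or $X_{10}$. For every small $r>0$ there is a neighborhood $U$ of $0\in\ft$ with the following property: for each $\lambda\in U$ there is a point $(q,\tau)\in\cB_r$ at which $QH(X)_{\lambda,q,\tau}$ is not a local complete intersection.
\end{theorem}

\begin{corollary}\label{cor:false}
Conjecture~\ref{conj} is false for $X_4$ and $X_{10}$. It remains false if the fibers of $\pi$ may have any dimension, if the primitive form is required only for small admissible $\lambda$, and if $(Y,f,g)$ may depend on $\lambda$ over the fixed base $\cB$.
\end{corollary}

The mirrors of toric Fano manifolds and flag varieties describe the small quantum cohomology at each fixed $\lambda$ and for all $q$. This weaker form of mirror symmetry fails as well. Identify the torus acting on $X_4$ with $(\C^*)^3$, and put
\[
X^{(M)}:=\big(X_4\times(\C^M\setminus0)^3\big)\big/(\C^*)^3 .
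\]
The torus $(\C^*)^{3M}$ acts by scaling the coordinates of $(\C^M)^3$. We write $\mu=(\mu_{k,i})$ for its equivariant parameter.

\begin{theorem}\label{thm:small}
For large $M$, the variety $X^{(M)}$ is a Fano GKM manifold. For every $\mu$ with all $\mu_{k,i}\ne0$, there is a $q$ such that $QH(X^{(M)})_{\mu,q,0}$ is not a local complete intersection.
\end{theorem}

\subsection{The dimension of a mirror}

Given $\pi$, $f$ and $g$, let $\cC\subset Y\times\ft$ be the relative critical space of $F$, that is, the analytic subspace on which the differential of $F$ along the fibers of $\pi$ vanishes. The derivative of $F$ along a vector field on the base is a well-defined function on $\cC$. We also write $\pi$ for the projection of $\cC$ to the space of parameters.

\begin{definition}\label{def:small}
A \emph{small mirror} of dimension $m$ for $X$ is a submersion $\pi:Y\to\cB_r^0$ with $m$-dimensional fibers, together with holomorphic maps $f:Y\to\C$ and $g:Y\to T^\vee$, such that for some connected neighborhood $U$ of $0\in\ft$:
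\begin{enumerate}
\item[(i)] $\cC$ is finite over $U\times\cB_r^0$;
\item[(ii)] over some non-empty open subset of $U\times\cB_r^0$ there is an isomorphism of sheaves of algebras $QH(X)_{\lambda,q,0}\cong\pi_*\cO_\cC$ that sends $P_i$ to $q_i\partial_{q_i}F$.
\end{enumerate}
\end{definition}

The choice of linearizations does not matter, since a change of it is absorbed by multiplying $g$ by a monomial in $q$. Conjecture~\ref{conj} implies that $X$ has a small mirror of dimension $\dim X$ (Proposition~\ref{prop:saito}). Put
\[
X_3:=\{(x,y)\in\PP^2\times\PP^2:\ x_1y_1^2+x_2y_2^2+x_3y_3^2=0\},
\]
and let the diagonal torus of $\mathrm{SL}_3$ act with weight $\lambda_i$ on $y_i$ and $-2\lambda_i$ on $x_i$.

\begin{theorem}\label{thm:three}
The Fano GKM threefold $X_3$ has a small mirror of dimension $4$, and none of smaller dimension. In particular, Conjecture~\ref{conj} is false for $X_3$.
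\end{theorem}

\begin{remark}
Let us say what is not proved. For a fixed admissible $\lambda$, the quantum cohomology is semisimple close enough to the large radius limit. Thus we do not decide the variant of the conjecture in which $\cB$ may shrink as $\lambda\to0$. Theorems~\ref{thm:big} and~\ref{thm:small} do not exclude singular or non-commutative mirrors, or potentials with non-isolated critical points. Finally, Theorem~\ref{thm:three}, unlike Corollary~\ref{cor:false}, uses the finiteness of $\cC$ at non-admissible $\lambda$ too.
\end{remark}

\section{Primitive forms and Jacobian algebras}

We use the following features of Saito's setting \cite{Saito}, and nothing else about primitive forms.
\begin{itemize}
\item[(S1)] The critical space $\cC$ is finite over the space of parameters.
\item[(S2)] The Kodaira--Spencer map $\phi_a\mapsto\partial_aF|_\cC$ is an isomorphism of modules onto $\pi_*\cO_\cC$. Thus $\partial_aF\,\partial_bF=\sum_cB_{ab}^c\,\partial_cF$ on $\cC$, for unique holomorphic functions $B_{ab}^c$.
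\item[(S3)] There are functions $\Gamma_{ab}^c$, independent of $z$, such that all oscillatory integrals $I=\int e^{-F/z}\omega$ satisfy
\[
z\,\partial_a\partial_bI+\sum_cB_{ab}^c\,\partial_cI=z\sum_c\Gamma_{ab}^c\,\partial_cI .
\]
\item[(S4)] If a vector field $v$ on $\cB$ annihilates all oscillatory integrals, then $vF|_\cC=0$.
\end{itemize}
Property (S4) expresses that the class $z\nabla_v[\omega]$ is determined by its periods and reduces to $-(vF)[\omega]$ modulo $z$. It is used only in part (b) below.

\begin{proposition}\label{prop:saito}
Suppose that Conjecture~\ref{conj} holds for $X$ with fibers of dimension $m$, and let $r$ be small.
\begin{enumerate}
\item[(a)] For every admissible $\lambda$ with $|\lambda|<r$ and every $(q,\tau)\in\cB_r$, the algebra $QH(X)_{\lambda,q,\tau}$ is isomorphic to the Jacobian algebra of $F$ on the fiber over $(q,\tau)$. In particular, it is a local complete intersection.
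\item[(b)] $X$ has a small mirror of dimension $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $r$ so that $\cB_r\subset\cB$ and the quantum product converges on $\{|\lambda|<r\}\times\cB_r$.

(a) Fix $\lambda$. By \cite[\S1.5]{Milanov}, near the large radius limit each $Z(E)$ is a linear combination of the restrictions $J_p$ of the big $J$-function to the fixed points, with coefficients independent of $\tau$. Hence it satisfies the quantum differential equations
\[
z\,\partial_a\partial_bZ(E)+\sum_cA_{ab}^c\,\partial_cZ(E)=0 .
\]
Subtracting these from (S3) gives $\sum_c(B_{ab}^c-A_{ab}^c-z\Gamma_{ab}^c)\,\partial_cZ(E)=0$ for all $E$.

For generic $z$, the central charge of the skyscraper sheaf at $p$ is a non-zero multiple of $J_p$. The matrix $(\partial_cJ_p)$ tends to the invertible matrix $(\phi_c|_p)$ at the large radius limit. Therefore $B_{ab}^c=A_{ab}^c$ on a non-empty open set, and so on the connected set $\cB_r$. By (S2), the Kodaira--Spencer map is an isomorphism of algebras. By (S1), the critical points are isolated, so each local factor is a quotient of $\C[[x_1,\dots,x_m]]$ by $m$ elements. Note that this argument involves only one value of $\lambda$ at a time.

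(b) Restrict the family to $\tau=0$. Condition (i) of Definition~\ref{def:small} is (S1). By the divisor equation, $q_i\partial_{q_i}Z(E)$ is the derivative of $Z(E)$ with respect to $\tau$ in the direction $P_i$. In \cite[Conjecture 1.5]{Milanov} the central charges account for all cycles. So by (S4) and analytic continuation, the isomorphism of (a) sends $P_i$ to $q_i\partial_{q_i}F$. This gives (ii) over the set of small admissible $\lambda$.
\end{proof}

\section{Two GKM manifolds with vanishing cohomology}

\subsection{The torus actions}

\begin{lemma}\label{lem:gkm}
$X_4$ and $X_{10}$ are Fano GKM manifolds, with anticanonical bundles $\cO(2,2)$ and $\cO(6)$.
\end{lemma}

\begin{proof}
The locus where the two defining equations are not transverse is closed and invariant. If it is non-empty, it contains a fixed point. So smoothness can be checked at the fixed points. Let $\varepsilon_j$ be the weight of the basis vector $e_j$.

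The fixed points of $X_4$ are the $12$ points $(e_i,e_j^*)$ with $i\ne j$. At such a point the equations have the independent linear parts $y_i+x_j$ and $c_iy_i+c_jx_j$. The tangent weights are $\varepsilon_k-\varepsilon_i$ and $\varepsilon_j-\varepsilon_k$ for $k\ne i,j$. They are pairwise independent.

The fixed points of $X_{10}$ are the planes $\langle e_a,e_b\rangle$ with $a\ne\pm b$, where $\varepsilon_{-a}=-\varepsilon_a$. In the standard chart of the Grassmannian, the linear parts of the equations involve only the two coordinates of weight $-\varepsilon_a-\varepsilon_b$. They are independent because $c_{|a|}\neq c_{|b|}$. The remaining weights are
\[
-2\varepsilon_a,\qquad-2\varepsilon_b,\qquad\varepsilon_k-\varepsilon_a,\qquad\varepsilon_k-\varepsilon_b\qquad(k\ne\pm a,\pm b),
\]
and they are pairwise independent. The anticanonical bundles are given by adjunction.
\end{proof}

\subsection{The non-equivariant quantum product}

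\begin{proposition}\label{prop:noneq}
The algebra $QH(X_{10})_{0,q,0}$ is not a local complete intersection for any $q$. The same holds for $QH(X_4)_{0,q,0}$ when $q_1=q_2$, where $q_1,q_2$ correspond to $\cO(1,0),\cO(0,1)$.
\end{proposition}

\begin{proof}
\emph{Step 1: monodromy.}
In both cases $X$ is a smooth hyperplane section of a homogeneous space $W$, namely the flag variety $\{\sum_jx_jy_j=0\}$ or the symplectic Grassmannian $\mathrm{IG}(2,8)$. Let $V\subset H^{\dim X}(X,\C)$ be the vanishing cohomology and $A$ its orthogonal complement in $H^*(X,\C)$. By Lefschetz theory, $H^*(X)=A\oplus V$, and the monodromy of the family of smooth hyperplane sections acts trivially on $A$ and irreducibly on $V$ (see \cite[\S5]{Deligne}, or \cite{BBP} for an explicit description).

In both cases $X^T=W^T$, so $X$ and $W$ have no odd cohomology and have the same Euler characteristic. Put $\dim X=2d$. The Lefschetz hyperplane theorem and Poincar\'e duality give
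\[
\chi(X)=2\sum_{j<d}b_{2j}(W)+b_{2d}(W)+\dim V,\qquad\chi(W)=2\sum_{j\le d}b_{2j}(W).
\]
Hence $\dim V=b_{2d}(W)$. This is $b_4(\PP^3\times\PP^3)=3$ in the first case and $b_{10}(\mathrm{Gr}(2,8))=3$ in the second.

By deformation invariance, the monodromy preserves the quantum product. So its space of invariants $A$ is a subalgebra, and by Schur's lemma every element of $A$ acts on $V$ as a scalar.

\emph{Step 2: $V\bullet V\subset A$.}
For $X_{10}$, the space $V$ has degree $5$ and $Q$ has degree $6$. A product of two classes in $V$ has components only in degrees $10$ and $4$, so it lies in $A$.

For $X_4$, consider the involution $\sigma(x,y)=(y,x)$. It preserves $W$, hence also $A$ and $V$. Its traces on the graded pieces of $A$ are $1,0,1,0,1$. Its fixed locus is the curve $\{\sum_jx_j^2=\sum_jc_jx_j^2=0\}$, which is smooth of genus one. By the Lefschetz fixed point formula, $3+\tr(\sigma|_V)=0$. Therefore $\sigma=-1$ on $V$. When $q_1=q_2$, the map $\sigma$ is an automorphism of the quantum product. So $V\bullet V$ consists of $\sigma$-invariant classes, and these lie in $A$.

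The proposition now follows from Lemma~\ref{lem:alg} in the Appendix.
\end{proof}

\section{Seidel elements and generic equivariant parameters}

\subsection{Shift operators}

Let $X$ be a Fano GKM manifold. For a cocharacter $k$ of $T$, let $X_k^{\min}$ be the unique component of the fixed locus of $k$ whose normal weights are all positive. For $P\in H^2_T(X)$, let $m_P(k)$ be the value on $k$ of the restriction of $P$ to any $T$-fixed point of $X_k^{\min}$. The next theorem collects Remark 3.12, Definition 3.13, Theorem 3.14 and Corollaries 3.15--3.16 of \cite{Iritani2017}.

\begin{theorem}[Iritani]\label{thm:shift}
There are $\C[z][[Q,t]]$-linear operators $\bS_k$ on $H_T^*(X)[z][[Q,t]]$, with $\bS_0=1$, having the following properties.
\begin{enumerate}
\item[(a)] $\bS_k\circ h(\lambda)=h(\lambda-zk)\circ\bS_k$ for $h\in\C[\ft]$, and $\bS_k$ commutes with each $z\partial_a+\phi_a\bullet$.
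\item[(b)] $\bS_k\bS_l=Q^{d(k,l)}\bS_{k+l}$, where $\langle P,d(k,l)\rangle=m_P(k)+m_P(l)-m_P(k+l)$.
\item[(c)] $\bS_k$ is homogeneous, and its degree is the sum of the normal weights of $k$ along $X_k^{\min}$.
\item[(d)] Put $S_k:=\bS_k1|_{z=0}$. At $Q=t=0$, the restriction of $S_k$ to $p\in X^T$ is $\prod_uu^{u(k)}$ if $p\in X_k^{\min}$, and $0$ otherwise. Here $u$ runs over the weights of $T_pX$.
\end{enumerate}
\end{theorem}

By (a), the operator $\bS_k|_{z=0}$ is quantum multiplication by the \emph{Seidel element} $S_k$. By (b), we have $S_k\bullet S_l=Q^{d(k,l)}S_{k+l}$. Since $X$ is Fano, (c) shows that the coefficient of each monomial in $t$ is a polynomial in $Q$. So we may substitute $Q=q$, after which $S_k$ is invertible.

\subsection{Proof of Theorem \ref{thm:big}}

In \cite{Iritani2017} the Seidel elements are used as vector fields in the variable $\tau$. We use their logarithms instead, and find that a change of $\lambda$ can be undone by a change of $\tau$.

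\begin{proposition}\label{prop:flow}
Let $X$ be a Fano GKM manifold and $q\in\cB_r^0$, with $r$ small. There is a holomorphic germ $\lambda\mapsto t(\lambda)$ with $t(0)=0$ such that, for $\tau(\lambda)=\sum_at_a(\lambda)\phi_a$ and all $\lambda$ near $0$,
\[
QH(X)_{\lambda,q,\tau(\lambda)}\cong QH(X)_{0,q,0}.
\]
\end{proposition}

\begin{proof}
Put $\cO:=\C[[\lambda,t]]$, with maximal ideal $\fm$. Let $\cA$ be the quantum cohomology at $Q=q$, as a free $\cO$-algebra, and put $\cA_0:=\cA/\fm\cA=QH(X)_{0,q,0}$. We identify elements of $\cA$ with their multiplication matrices, and write $C_a$ for the matrix of $\phi_a$.

\emph{Step 1: eigenvalues.}
At $t=0$, the discriminant of the trace form is a homogeneous polynomial in $(\lambda,Q)$. By localization, it is non-zero at $Q=0$. Since the Novikov variables have positive degree, its value at $Q=0$ is its part of top degree in $\lambda$. So it remains non-zero at $Q=q$. Thus
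\[
\cA\subset\cA\otimes_\cO K\cong K^N,
\]
where $K$ is an algebraic closure of the fraction field of $\cO$.

A derivation $\partial$ of $\cO$ extends uniquely to $K$. Let $e$ be a primitive idempotent of $K^N$, regarded as a matrix. The corresponding eigenvalue of $x\in\cA$ is $\tr(ex)$. For every matrix $R$ we have
\begin{equation}\label{eq:trace}
\tr\big(e[x,R]\big)=0,\qquad\partial\tr(ex)=\tr(e\,\partial x).
\end{equation}
Both identities follow from $[e,x]=0$; for the second, use $\partial e=[[\partial e,e],e]$. Put $p_a:=\tr(eC_a)$. Since $\partial_aC_b=\partial_bC_a$, we get $\partial_ap_b=\partial_bp_a$.

\emph{Step 2: derivations of $\cA$.}
Let $k$ be a cocharacter, and let $\partial_k$ be the derivative with respect to $\lambda$ in the direction $k$. In our basis, $\bS_k=(S+zS'+\cdots)\circ e^{-z\partial_k}$, where $S$ is the matrix of $S_k$. The coefficient of $z$ in the commutation relation of Theorem~\ref{thm:shift}(a) is
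\begin{equation}\label{eq:first-order}
\partial_aS+[C_a,S']+S\,\partial_kC_a=0 .
\end{equation}
The ring $\cA$ is a product of complete local rings with residue field $\C$. Hence its unit $S$ has the form $e^H$, with $H=\sum_bh_bC_b$ and $h_b\in\cO$. The formula
\[
S^{-1}\partial_aS=\sum_{j\ge0}\frac{(-\operatorname{ad}H)^j}{(j+1)!}\,\partial_aH,
\]
in which the series converges coefficientwise, shows that $S^{-1}\partial_aS-\partial_aH$ is a commutator with $H$. Also $S^{-1}[C_a,S']=[C_a,S^{-1}S']$. Multiply \eqref{eq:first-order} by $eS^{-1}$ and take the trace. By \eqref{eq:trace},
\[
\partial_a\Big(\sum_bh_bp_b\Big)+\partial_kp_a=0 .
\]
Put $D_k:=\partial_k+\sum_bh_b\partial_b$. Using $\partial_ap_b=\partial_bp_a$, we rewrite this as
\[
D_k(p_a)=-\sum_b(\partial_ah_b)\,p_b .
\]
The coefficients on the right do not depend on $e$. So the derivation of $K^N$ obtained by applying $D_k$ to each component sends $\phi_a$ to $-\sum_b(\partial_ah_b)\phi_b$. It therefore restricts to a derivation of $\cA$, which we again call $D_k$.

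\emph{Step 3: formal integration.}
We follow the usual proof of Zariski's lemma on derivations. Let $k_1,\dots,k_\ell$ be a basis of cocharacters and $\lambda_1,\dots,\lambda_\ell$ the dual coordinates. Then $D_{k_j}\lambda_i=\delta_{ij}$. For new variables $s_1,\dots,s_\ell$, the map
\[
\cA\to\cA_0[[s]],\qquad x\mapsto\exp\Big(\sum_js_jD_{k_j}\Big)x\ \bmod\ \fm\cA,
\]
is a ring homomorphism. It restricts to a local homomorphism $\cO\to\C[[s]]$ with $\lambda\mapsto s$ and $t\mapsto t(s)$, where $t(0)=0$. The induced algebra map $\cA\otimes_\cO\C[[s]]\to\cA_0[[s]]$ is the identity modulo $s$, so it is an isomorphism. Let $\Theta(s)$ be its matrix.

\emph{Step 4: convergence.}
The condition that a matrix $\Theta$ defines an algebra homomorphism $QH(X)_{\lambda,q,\tau}\to\cA_0$ is a finite system of equations in $(\lambda,t,\Theta)$. These equations are analytic because the quantum product converges. Step 3 gives a formal solution with $t(0)=0$ and $\Theta(0)=1$. By Artin's theorem \cite{Artin}, a formal solution of an analytic system agrees to any given order with a convergent one. For such a solution, $\Theta(\lambda)$ is invertible near $0$.
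\end{proof}

To prove Theorem~\ref{thm:big}, choose $q\in\cB_r^0$ as in Proposition~\ref{prop:noneq} and apply Proposition~\ref{prop:flow}. For $\lambda$ near $0$ we have $(q,\tau(\lambda))\in\cB_r$, and the algebra at this point is not a local complete intersection.\qed

\paragraph{Proof of Corollary~\ref{cor:false}.}
Take $r$ as in Proposition~\ref{prop:saito}; it depends only on $X$ and $\cB$. The neighborhood $U$ of Theorem~\ref{thm:big} contains an admissible $\lambda$ with $|\lambda|<r$. This contradicts Proposition~\ref{prop:saito}(a).\qed

\subsection{Proof of Theorem \ref{thm:small}}

Put $X:=X^{(M)}$. Let $T=(\C^*)^3$ be the torus acting on $X_4$, with parameters $\lambda_1,\lambda_2,\lambda_3$, and let $v_{k,i}$ be the coordinates on $(\C^M)^3$. Throughout this subsection $\tau=0$. We shall find a presentation of the quantum cohomology of $X$. It is of the type predicted for quotients in \cite{Teleman}, and we obtain it by the method that McDuff--Tolman \cite{MT} used for toric manifolds.

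\emph{Step 1: geometry.}
The variety $X$ is an $X_4$-bundle over $(\PP^{M-1})^3$. A fixed point is given by $p\in X_4^T$ and indices $i_1,i_2,i_3$. Its weights are $\mu_{k,j}-\mu_{k,i_k}$ for $j\ne i_k$, together with the weights of $T_pX_4$ evaluated at $\lambda_k=-\mu_{k,i_k}$. These are pairwise independent, so $X$ is a GKM manifold.

An invariant curve either lies in a fiber, or is the section over a coordinate line defined by some $p\in X_4^T$. In the first case its anticanonical degree is at least $2$. In the second it is at least $M-c$, where $c\ge0$ depends only on $X_4$. These curves generate the effective cone. So for large $M$ the variety $X$ is Fano, every non-zero effective class has degree at least $2$, and every effective class that is not a fiber class has degree at least $M-c$.

\emph{Step 2: comparison with the fiber.}
Let $R$ be the small $T$-equivariant quantum cohomology of $X_4$, over $\C[\lambda,Q_1,Q_2]$, with the variables $\mu$ adjoined. Let $R_X$ be the small equivariant quantum cohomology of $X$. The divisor $\{v_{k,i}=0\}$ has the class $\lambda_k+\mu_{k,i}$. Put
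\[
\Pi_k:=\prod_{i=1}^M(\lambda_k+\mu_{k,i}).
\]
For a fiber class, the space of stable maps to $X$ is the bundle associated with the space of stable maps to $X_4$, and its virtual class is induced by the $T$-equivariant one. Hence the quotient of $R_X$ by the non-fiber Novikov variables is $R/(\Pi_1,\Pi_2,\Pi_3)$. In particular, the graded rings $R$ and $R_X$ agree in degrees less than $M-c$.

The ring $R$ is generated by $\lambda,\mu,Q_1,Q_2$ and a homogeneous basis $\phi_a$ of $H_T^*(X_4)$. Its relations express the products $\phi_a\bullet\phi_b$ and have degree at most $8$. So for large $M$ there is a ring homomorphism $R\to R_X$ that is bijective in degrees less than $M-c$. By the graded Nakayama lemma, its image and the Novikov variables generate $R_X$.

\emph{Step 3: the relations.}
Let $e_{k,i}$ be the cocharacter that scales $v_{k,i}$. Its minimal fixed component is the divisor $\{v_{k,i}=0\}$, with normal weight $1$. By Theorem~\ref{thm:shift}(c), its Seidel element has degree $1$, so it contains no Novikov variable. By (d), it equals $\lambda_k+\mu_{k,i}$.

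Let $U_k$ and $U_k'$ be the Seidel elements of $\sum_ie_{k,i}$ and $-\sum_ie_{k,i}$. These cocharacters act trivially on the base, so the degrees of $U_k$ and $U_k'$ do not depend on $M$. Thus, for large $M$, both elements come from $R$, and their product in $R$ is a monomial in $Q_1,Q_2$. Theorem~\ref{thm:shift}(b) gives
\begin{equation}\label{eq:bundle}
\Pi_k=Q^{d_k}U_k\qquad\text{in }R_X .
\end{equation}
Since $m_{\lambda_l}(e_{k,i})=0$ and $m_{\lambda_l}(\sum_ie_{k,i})=-\delta_{kl}$, we have $\langle\lambda_l,d_k\rangle=\delta_{kl}$. So $d_1,d_2,d_3$ complete a basis of $H_2(X_4,\Z)$ to a basis of $H_2(X,\Z)$.

\emph{Step 4: specialization.}
Fix $\mu$ and $q$, with $q_1=q_2=1$. Let $\bar R$ be the corresponding specialization of $R$. It is free of rank $12$ over $\C[\lambda]$, and each $U_k$ is a unit in it. By Step 2 and \eqref{eq:bundle}, there is a surjection
\begin{equation}\label{eq:presentation}
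\bar R\big/\big(\Pi_k-q^{d_k}U_k\big)_{k=1,2,3}\longrightarrow QH(X)_{\mu,q,0}.
\end{equation}
Filter $\bar R$ by degree. The associated graded ring is $H_T^*(X_4)$, and the $k$-th relation has leading term $\lambda_k^M$. So the source of \eqref{eq:presentation} has dimension at most $12M^3=\dim H^*(X)$, and \eqref{eq:presentation} is an isomorphism.

By Proposition~\ref{prop:noneq}, there is a point $x$ of $\operatorname{Spec}\bar R$ over $\lambda=0$ at which $\bar R/(\lambda_1,\lambda_2,\lambda_3)$ is not a complete intersection. Choose the remaining coordinates of $q$ by
\[
q^{d_k}:=\mu_{k,1}\cdots\mu_{k,M}\big/U_k(x)\ \in\ \C^*.
\]
Then the three relations in \eqref{eq:presentation} vanish at $x$. The local ring $\bar R_x$ is Cohen--Macaulay of dimension $3$. Both these relations and $\lambda_1,\lambda_2,\lambda_3$ are systems of parameters in it, hence regular sequences. Applying fact (B) of the Appendix twice, we conclude that $QH(X)_{\mu,q,0}$ is not a complete intersection at $x$.\qed

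\section{The threefold}

\subsection{The quantum relations}

The variety $X_3$ is a $\PP^1$-bundle over the second factor, and its anticanonical bundle is $\cO(2,1)$. Its fixed points are $(e_i,e_j)$ with $i\ne j$. The weights there are $\lambda_i-\lambda_j$, $\lambda_k-\lambda_j$ and $2(\lambda_i-\lambda_k)$, where $k$ is the third index. So $X_3$ is a Fano GKM manifold. Here $\ft=\{\lambda_1+\lambda_2+\lambda_3=0\}$.

Let $P_1,P_2$ be the equivariant hyperplane classes. They generate the small equivariant quantum cohomology, since they generate the cohomology. Let $\Sigma$ be the spectrum of the quantum cohomology over $\ft\times(\C^*)^2$. It is a closed subscheme of the space with coordinates $(a,b,\lambda,q)$, where $a:=P_1$ and $b:=P_2+2q_2$. Put
\[
\xi_i:=a-2\lambda_i,\qquad\eta_i:=b+\lambda_i,\qquad\xi:=a+2b=\xi_i+2\eta_i .
\]

\begin{lemma}\label{lem:relations}
The open part $\Sigma\cap\{\xi\ne0\}$ is the scheme $\Sigma^\circ$ defined by
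\begin{equation}\label{eq:batyrev}
\xi_1\xi_2\xi_3=q_1\xi,\qquad\eta_1\eta_2\eta_3=q_2\xi^2,\qquad\xi\ne0 .
\end{equation}
The rest of $\Sigma$ lies over a proper closed subset of $\ft\times(\C^*)^2$.
\end{lemma}

\begin{proof}
By Givental's equivariant mirror theorem \cite{Givental1998}, the small $J$-function of $X_3$, normalized as in that paper, is $e^{-2q_2/z}I$, where
\[
I=q_1^{P_1/z}q_2^{P_2/z}\sum_{d_1,d_2\ge0}q_1^{d_1}q_2^{d_2}\,
\frac{\prod_{j=1}^{d_1+2d_2}(P_1+2P_2+jz)}{\prod_{i=1}^3\Big[\prod_{j=1}^{d_1}(P_1-2\lambda_i+jz)\prod_{j=1}^{d_2}(P_2+\lambda_i+jz)\Big]} .
\]
Indeed, the sum equals $1+2q_2/z+O(z^{-2})$. Put $\theta_i:=zq_i\partial_{q_i}$ and $\theta:=\theta_1+2\theta_2$. The series $I$ is annihilated by
\[
\prod_i(\theta_1-2\lambda_i)-q_1(\theta+z)\qquad\text{and}\qquad\prod_i(\theta_2+\lambda_i)-q_2(\theta+z)(\theta+2z).
\]
Replacing $\theta_2$ by $\theta_2+2q_2$ gives operators that annihilate the $J$-function. Their symbols at $z=0$ are relations in quantum cohomology \cite[\S6]{Givental1996}. So the two equations in \eqref{eq:batyrev} hold on $\Sigma$.

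At $Q=0$, the restriction of $\xi$ to $(e_i,e_j)$ is $2(\lambda_i-\lambda_j)\neq0$. Hence multiplication by $\xi$ is generically invertible, which is the second assertion. Solving \eqref{eq:batyrev} for $q$ identifies $\Sigma^\circ$ with an open subset of the $4$-dimensional space of $(a,b,\lambda)$. Its closed subscheme $\Sigma\cap\{\xi\ne0\}$ also has dimension $4$, so the two coincide.
\end{proof}

\subsection{The Hessian of a critical value}

\begin{lemma}\label{lem:hessian}
Let $f$ and $h$ be holomorphic maps from an $m$-dimensional complex manifold to $\C$ and to $\ft^*$. Let $y(\lambda)$ be a holomorphic family of non-degenerate critical points of $f-\langle\lambda,h\rangle$, defined near $\lambda_0$, and let $v(\lambda)$ be the critical value. If $\lambda_0$ is an isolated point of its fiber under $dv$, then
\[
\operatorname{corank}\Hess v(\lambda_0)\le m-\ell .
\]
\end{lemma}

\begin{proof}
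We have $dv(\lambda)=-h(y(\lambda))$. Put $y_0:=y(\lambda_0)$. Suppose that $\langle\nu,dh(y_0)\rangle=0$ for some non-zero $\nu\in\ft$. Then $y_0$ is critical for all parameters $\lambda_0+s\nu$. By non-degeneracy, $y(\lambda_0+s\nu)=y_0$ for small $s$. So $dv$ is constant along this line, contrary to the hypothesis.

Hence $\nu\mapsto\langle\nu,dh(y_0)\rangle$ embeds $\ft$ in the cotangent space at $y_0$. The inverse of the Hessian of $f-\langle\lambda_0,h\rangle$ is a non-degenerate symmetric form on that space. Differentiating the critical point equation shows that $-\Hess v(\lambda_0)$ is the restriction of this form to $\ft$. The radical of the restriction lies in the orthogonal complement of $\ft$, which has dimension $m-\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:three}}

\paragraph{The lower bound.}
Let $(Y,f,g)$ be a small mirror of dimension $m$. We shall find a critical value to which Lemma~\ref{lem:hessian} applies with corank $2$.

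\emph{Step 1: a generating function.}
Put $\psi(x):=x\log x-x$ and
\[
\Phi(a,b;\lambda,q):=a\log q_1+b\log q_2-2q_2+\psi(\xi)-\sum_i\psi(\xi_i)-\sum_i\psi(\eta_i).
\]
For suitable local branches of the logarithms, the equations $\partial_a\Phi=\partial_b\Phi=0$ are \eqref{eq:batyrev}. Moreover, $q_1\partial_{q_1}\Phi=P_1$ and $q_2\partial_{q_2}\Phi=P_2$. The function $\Phi$ is homogeneous of degree $1$ when $a,b,\lambda,q_2$ have degree $1$ and $q_1$ has degree $2$.

For small $\kappa$, consider the point of $\Sigma^\circ$ with
\[
\lambda=0,\qquad a=-\frac4{1+\kappa},\qquad b=1,
\]
and let $q(\kappa)$ be its $q$-coordinate. Thus $q(0)=(32,\frac14)$. At $\kappa=0$, the Hessian of $\Phi$ with respect to $(a,b)$ is
\[
\begin{pmatrix}\frac1\xi-\frac3a&\frac2\xi\\[2pt]\frac2\xi&\frac4\xi-\frac3b\end{pmatrix}
=\begin{pmatrix}\frac14&-1\\-1&-5\end{pmatrix},
\]
which is invertible. So there is a $\delta>0$ such that, for $\nu\in\ft$ with $|\nu|<\delta$ and for $|\kappa|<\delta$, this point continues to a non-degenerate critical point of $\Phi(\,\cdot\,;\nu,q(\kappa))$. Let $G(\nu,\kappa)$ be the critical value.

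Since $\sum_i\nu_i=0$, the expansion of $\Phi$ in $\nu$ has no linear term:
\[
\Phi=\Phi|_{\nu=0}-\frac12\Big(\frac4a+\frac1b\Big)\sum_i\nu_i^2+\frac16\Big(\frac1{b^2}-\frac8{a^2}\Big)\sum_i\nu_i^3+O(|\nu|^4).
\]
The critical point therefore moves by $O(|\nu|^2)$, which changes the value only by $O(|\nu|^4)$. We obtain
\begin{equation}\label{eq:G}
G(\nu,\kappa)=G(0,\kappa)+\frac\kappa2\sum_i\nu_i^2+\frac{2-(1+\kappa)^2}{12}\sum_i\nu_i^3+O(|\nu|^4).
\end{equation}

\emph{Step 2: the critical value of the mirror.}
Rescale these points of $\Sigma^\circ$ by a real number $\epsilon\in(0,\epsilon_0)$. They then lie over
\begin{equation}\label{eq:scaled}
\lambda=\epsilon\nu,\qquad q=\big(\epsilon^2q_1(\kappa),\ \epsilon\,q_2(\kappa)\big),
\end{equation}
and the critical value of $\Phi$ is $\epsilon G(\nu,\kappa)$. For small $\epsilon_0$, the parameters \eqref{eq:scaled} lie in $U\times\cB_r^0$. By non-degeneracy, each rescaled point is a reduced point of its fiber in $\Sigma$.

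The space $\cC$ is finite over $U\times\cB_r^0$ and is locally cut out by $m$ equations, so $\pi_*\cO_\cC$ is locally free. By Definition~\ref{def:small}(ii) and analytic continuation, for all constants $\alpha_1,\alpha_2$ the operators $\sum_i\alpha_iq_i\partial_{q_i}F$ and $\sum_i\alpha_iP_i\bullet$ have the same characteristic polynomial everywhere on $U\times\cB_r^0$. A reduced point of a fiber of $\Sigma$ gives a simple root for generic $\alpha$. So each of our points corresponds to a unique critical point of $F$ at which $q_i\partial_{q_i}F=P_i$, and this critical point is non-degenerate.

The domain of $(\epsilon,\nu,\kappa)$ is simply connected. Choose a branch of $\log g$ along it, and let $v$ be the critical value of $F$. Locally, $v$ and $\epsilon G$ are restrictions of holomorphic functions of $(\lambda,q)$ with the same derivatives in $q$. For fixed $\lambda$, the set of allowed $(\epsilon,\kappa)$ is connected. Therefore
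\begin{equation}\label{eq:v}
v=\epsilon\,G(\nu,\kappa)+w(\epsilon\nu),
\end{equation}
where $w$ is a holomorphic function on $\{|\lambda|<\delta\epsilon_0\}$.

\emph{Step 3: a point where the Hessian vanishes.}
By \eqref{eq:G} and \eqref{eq:v},
\[
\epsilon\Hess_\lambda v=\Hess_\nu G+\epsilon\,(\Hess w)(\epsilon\nu),\qquad
\Hess_\nu G=\sum_i\Big(\kappa+\frac{\nu_i}2\Big)d\nu_i^2+O\big(|\nu|^2+|\kappa|^2\big).
\]
The forms $d\nu_1^2,d\nu_2^2,d\nu_3^2$ are a basis of the quadratic forms on $\ft$. The three functions $\kappa+\nu_i/2$ are linear coordinates on the space of $(\nu,\kappa)$. The right side of the first formula extends holomorphically to $\epsilon=0$. So the implicit function theorem gives, for small $\epsilon>0$, a point $(\nu_\epsilon,\kappa_\epsilon)$ at which $\Hess_\lambda v=0$, and this point tends to $0$ with $\epsilon$.

At this point, $\epsilon^2$ times the cubic Taylor term of $v$ tends to the cubic form $\frac1{12}\sum_i\nu_i^3=\frac14\nu_1\nu_2\nu_3$. For small $\epsilon$, the cubic term thus has three distinct linear factors, and its gradient vanishes only at the origin. Hence $\lambda=\epsilon\nu_\epsilon$ is an isolated point of its fiber under $d_\lambda v$. Lemma~\ref{lem:hessian}, applied with $h=\log g$ on the corresponding fiber of $\pi$, gives $2\le m-2$.

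\paragraph{A mirror of dimension four.}
We have $T^\vee=(\C^*)^3/\C^*$. Consider
\[
\widetilde Y_q:=\big\{(d,s)\in(\C^*)^3\times\C^3:\ d_1d_2d_3=q_2/q_1^2\big\},\qquad g:=[d_1:d_2:d_3],
\]
\[
\widetilde f:=\sum_i(s_i+d_is_i^2)-\frac{s_1s_2s_3}{q_1}-2q_2 .
\]
This choice is suggested by Teleman's picture. A quotient of $X_3$ by the torus is the orbifold line $\PP^1_{2,2,2}$, and on the fibers of $g$ the function $\widetilde f$ is the cusp polynomial mirror to that line \cite{Rossi}.

The function $\widetilde f$ is quadratic in $s_3$, with the invertible leading coefficient $d_3$. Completing the square removes $s_3$ without changing the critical space or the critical values. This leaves the $4$-dimensional family with potential
\[
f=s_1+s_2+d_1s_1^2+d_2s_2^2-\frac{(1-s_1s_2/q_1)^2}{4d_3}-2q_2 .
\]
So it suffices to check Definition~\ref{def:small} for $F=\widetilde f-\sum_i\lambda_i\log d_i$.

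With a Lagrange multiplier $b$, the critical equations are
\begin{equation}\label{eq:crit}
d_is_i^2=b+\lambda_i,\qquad2d_is_i=\frac{s_js_k}{q_1}-1,\qquad\{i,j,k\}=\{1,2,3\}.
\end{equation}
Put $\xi:=s_1s_2s_3/q_1$ and $a:=\xi-2b$. Multiplying the second equation by $s_i$ gives $s_i=\xi_i$. Differentiation gives $q_1\partial_{q_1}F=a$ and $q_2\partial_{q_2}F=b-2q_2$ on $\cC$. Where $\xi\ne0$, the equations \eqref{eq:crit} and the constraint on $d$ are equivalent to \eqref{eq:batyrev} together with $s_i=\xi_i$ and $d_i=\eta_i/\xi_i^2$. Where $s_i=0$, they force $q_1=4(\lambda_j-\lambda_i)(\lambda_k-\lambda_i)$. By Lemma~\ref{lem:relations}, condition (ii) holds outside a hypersurface.

It remains to prove that $\cC$ is finite over $\ft\times(\C^*)^2$. As $\cC$ is affine, it is enough to prove properness. Taking the product over $i$ of each equation in \eqref{eq:crit} gives
\[
\eta_1\eta_2\eta_3=q_2\xi^2,\qquad\xi^2-\xi\sum_i\xi_i+\sum_{i<j}\xi_i\xi_j=q_1+8q_2\xi .
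\]
The leading forms of these equations in $(a,b)$ are $b^3$ and $a^2-2ab+4b^2$. They have no common zero other than the origin. So $a$ and $b$, and hence $s$, are bounded when $(\lambda,q)$ is bounded.

Take a sequence in $\cC$ along which $(\lambda,q)$ converges. After passing to a subsequence, $b$ and $s$ converge too. There are three cases.
\begin{itemize}
\item No $s_i$ tends to $0$. Then each $d_i=\eta_i/s_i^2$ converges, and the limits are non-zero because $d_1d_2d_3=q_2/q_1^2$.
\item Exactly one $s_i$ tends to $0$. Then $2d_js_j\to-1$ for $j\ne i$, so these $d_j$ have non-zero limits. By the constraint, so does $d_i$.
\item At least two of the $s_i$ tend to $0$. Then $2d_is_i\to-1$ for all $i$, whereas the product of these three quantities is $8q_2\xi/q_1\to0$. This case is impossible.
\end{itemize}
Thus the subsequence converges in $\cC$, and condition (i) holds with $U=\ft$.\qed

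\appendix

\section{A criterion for not being a complete intersection}

A finite-dimensional commutative $\C$-algebra is a \emph{local complete intersection} if each of its local factors is a complete intersection ring. We use two standard facts \cite[\S2.3]{BH}.
\begin{enumerate}
\item[(A)] A finite-dimensional local algebra $\C[[x_1,\dots,x_e]]/I$ is a complete intersection if and only if $I$ is generated by $e$ elements. This holds for any such presentation.
\item[(B)] A Noetherian local ring is a complete intersection if and only if its quotient by a given regular sequence is one.
\end{enumerate}

\begin{lemma}\label{lem:alg}
Let $R=A\oplus V$ be an orthogonal decomposition of a commutative Frobenius algebra over $\C$. Suppose that $A$ is a unital subalgebra acting on $V$ by scalars, that $V\cdot V\subset A$, and that $d:=\dim V\ge3$. Then $R$ is not a local complete intersection.
\end{lemma}

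\begin{proof}
Let $\chi:A\to\C$ be the character by which $A$ acts on $V$. Define $\rho\in A$ by $(\rho,\alpha)=\chi(\alpha)$ for $\alpha\in A$. For $v,v'\in V$ we have $(vv',\alpha)=\chi(\alpha)(v,v')$, so
\[
vv'=(v,v')\,\rho .
\]
Let $v_1,\dots,v_d$ be an orthonormal basis of $V$. Then $\chi(\rho)v_2=v_1^2v_2=v_1(v_1v_2)=0$, so $\chi(\rho)=0$. It follows that $\fm:=\ker\chi\oplus V$ is a maximal ideal and that $\fm^2\subset A$. Hence we can complete $v_1,\dots,v_d$ to a basis of $\fm/\fm^2$ by elements $w_1,\dots,w_e\in\ker\chi$.

The local factor at $\fm$ is then $\C[[v,w]]/I$ with $I\subset\fn^2$, where $\fn=(v,w)$. The ideal $I$ contains the quadrics
\[
v_iv_j\ \ (i<j),\qquad v_i^2-v_1^2\ \ (i>1),\qquad v_iw_k .
\]
They are linearly independent modulo $\fn^3$, and therefore modulo $\fn I$. So $I$ needs at least $\frac12d(d+1)-1+de$ generators. For $d\ge3$ this exceeds $d+e$, and (A) finishes the proof.
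\end{proof}

\begin{thebibliography}{99}

\bibitem{Artin} M.~Artin, \emph{On the solutions of analytic equations}, Invent. Math. \textbf{5} (1968), 277--291.

\bibitem{BGLLRX} P.~Belmans, S.~Galkin, N.~C.~Leung, C.~Li, M.~Reineke and R.~Xiong, \emph{A-D-E diagrams, Hodge--Tate hyperplane sections and semisimple quantum cohomology}, arXiv:2509.01101.

\bibitem{BBP} V.~Benedetti, S.~Billi and N.~Perrin, \emph{Monodromy and big quantum cohomology of hyperplane sections of (co)adjoint varieties}, arXiv:2610.26037.

\bibitem{BP} V.~Benedetti and N.~Perrin, \emph{Cohomology of hyperplane sections of (co)adjoint varieties}, arXiv:2207.02089.

\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem{CCIT} T.~Coates, A.~Corti, H.~Iritani and H.-H.~Tseng, \emph{Hodge-theoretic mirror symmetry for toric stacks}, J. Differential Geom. \textbf{114} (2020), 41--115.

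\bibitem{Deligne} P.~Deligne, \emph{La conjecture de Weil. I}, Publ. Math. IH\'ES \textbf{43} (1974), 273--307.

\bibitem{Givental1996} A.~Givental, \emph{Equivariant Gromov--Witten invariants}, Internat. Math. Res. Notices (1996), no.~13, 613--663.

\bibitem{Givental1998} A.~Givental, \emph{A mirror theorem for toric complete intersections}, in: Topological field theory, primitive forms and related topics, Progr. Math. \textbf{160}, Birkh\"auser, 1998, 141--175.

\bibitem{Iritani2017} H.~Iritani, \emph{Shift operators and toric mirror theorem}, Geom. Topol. \textbf{21} (2017), 315--343; arXiv:1411.6840.

\bibitem{Iritani2026} H.~Iritani, \emph{Convergence of Gromov--Witten potentials by localization}, arXiv:2611.41362.

\bibitem{LLL} S.-C.~Lau, N.~C.~Leung and Y.-L.~L.~Li, \emph{Equivariant Lagrangian correspondence and a conjecture of Teleman}, arXiv:2312.13926.

\bibitem{MT} D.~McDuff and S.~Tolman, \emph{Topological properties of Hamiltonian circle actions}, Int. Math. Res. Pap. (2006), Art. ID 72826.

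\bibitem{Milanov} T.~Milanov, \emph{Convergence of the big J-function of a GKM manifold}, arXiv:2611.23650.

\bibitem{Rietsch} K.~Rietsch, \emph{A mirror symmetric construction of $qH_T^*(G/P)_{(q)}$}, Adv. Math. \textbf{217} (2008), 2401--2442.

\bibitem{Rossi} P.~Rossi, \emph{Gromov--Witten theory of orbicurves, the space of tri-polynomials and symplectic field theory of Seifert fibrations}, Math. Ann. \textbf{348} (2010), 265--287.

\bibitem{Saito} K.~Saito, \emph{Period mapping associated to a primitive form}, Publ. Res. Inst. Math. Sci. \textbf{19} (1983), 1231--1264.

\bibitem{Teleman} C.~Teleman, \emph{Gauge theory and mirror symmetry}, Proceedings of the ICM, Seoul 2014; arXiv:1404.6305.

\end{thebibliography}

\end{document}
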